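\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A direct proof of an anisotropic regularity criterion]
{A direct proof of an anisotropic partial regularity criterion
for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kukavica, Rusin, and Ziane proved that a suitable weak solution of the
Navier--Stokes equations is regular at a point if $u_3$ is small in $L^3$
on a single parabolic cylinder, with a threshold depending on the size of
the solution. We give a short proof based on one weighted energy estimate
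and an average over scales. It needs neither compactness nor a regularity
theory for the system with $u_3=0$, and the threshold it gives is explicit.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the interior regularity of a velocity
$u=(u_1,u_2,u_3)$ and a pressure $p$ which solve the 3D Navier--Stokes
equations
\begin{equation}\label{NSE}
  \partial_t u-\Delta u+\Div(u\otimes u)+\nabla p=0,
  \qquad \Div u=0 .
\end{equation}

Following the work of Scheffer \cite{S}, Caffarelli, Kohn, and Nirenberg
\cite{CKN} showed that a suitable weak solution which is small on the unit
cylinder $Q_1$ is bounded on $Q_{1/2}$; see also \cite{Li,LS}. Wang and
Zhang \cite{WZ} found that smallness of two velocity components is enough.
Kukavica, Rusin, and Ziane \cite{KRZ} reduced this to one: the conditions
\begin{equation*}
  \int_{Q_1}\bigl(|u|^3+|p|^{3/2}\bigr)\,dx\,dt\le M,
  \qquad
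  \int_{Q_1}|u_3|^3\,dx\,dt\le\epsilon(M)
\end{equation*}
exclude a singularity at the origin.

The proof in \cite{KRZ} is by contradiction. The Aubin--Lions lemma
produces a limit solution with $u_3=0$, and the main task is to show that
this limit is regular. That is done, building on \cite{NP}, by an $L^q$
iteration for the third component of the vorticity, a localization with the
Bogovskii operator, maximal regularity for the Stokes system, and Serrin's
criterion. The later treatments known to us keep the limit system. Kang and
Nguyen \cite{KN} quote its regularity from \cite{KRZ}, and Yu \cite{Y}
obtains it from \cite{KN}. The constants come from compactness; the rates
in \cite{Y} are conditional on additional stability estimates.

Our purpose is to prove the criterion directly. We test the local energy
inequality with the backward heat kernel in the single variable $x_3$. This
test function is due to Chae and Wolf \cite{CW} and was used further by
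Wang, Wu, and Zhang \cite{WWZ}. Both papers treat Serrin-type conditions on
$u_3$ in the whole space. They estimate the nonlinear and pressure terms on
dyadic slabs, obtain bounds on scale-invariant quantities, and then
conclude by compactness and the regularity of the limit system. The related
idea of estimating the energy on horizontal planes appears in
\cite[Section~2]{WWZ} and, together with pressure estimates on planes, in
the work of Chen, Chen, and Zhang \cite{CCZ} on a criterion involving
$\partial_3u$.

We add two observations. First, the classical bound for $|u|^2+2p$ in
$L^1_tW^{1,3/2}_x$ controls its $L^2$ norm on every horizontal plane. Since
the kernel has unit mass in $x_3$, one application of the Cauchy--Schwarz
inequality then handles all the nonlinear terms created by the cut-off.
Second, the weighted dissipation controls a \emph{sum} over scales of the
scale-invariant dissipation, provided a thin layer is removed from the top
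of each cylinder. The layers contribute little to the $L^3$ norm, so the
solution is small at some scale, and no limit system is needed.
(Pigeonholing the dissipation is a known device; see Lei and Ren
\cite{LR}.) Apart from the Sobolev and Calder\'on--Zygmund inequalities and
interior estimates for harmonic functions, we use only the
Caffarelli--Kohn--Nirenberg criterion, on which \cite{KRZ} relies as well.

Section~\ref{sec2} contains the definitions and the statements. The
weighted energy estimate is derived in Section~\ref{sec3}, and the theorems
are deduced from it in Section~\ref{sec4}.

\section{Notation and the main results}\label{sec2}

We write $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0)$ and omit the center
when it is the origin. The letter $C$ stands for absolute constants, and
repeated indices are summed. A pair $(u,p)$ is a \emph{suitable weak
solution} in an open set $D\subset\R^3\times\R$ if
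$u\in L^\infty_tL^2_x(D)\cap L^2_tH^1_x(D)$, $p\in L^{3/2}(D)$, the system
\eqref{NSE} holds in distributions, and
\begin{equation}\label{LEI}
  \int|u|^2\phi\,dx\Big|_{T}
  +2\int_{-\infty}^T\!\int|\nabla u|^2\phi\,dx\,dt
  \le\int_{-\infty}^T\!\int
  \Bigl(|u|^2(\partial_t+\Delta)\phi+H\,u\cdot\nabla\phi\Bigr)dx\,dt,
  \qquad H=|u|^2+2p,
\end{equation}
for every nonnegative $\phi\in C_0^\infty(D)$ and almost every $T$. When
$D=Q_1$, the function $\phi$ need not vanish near $t=0$, since for $T<0$ it
may be cut off after time $T$. A point is \emph{regular} if $u$ is
essentially bounded in a neighborhood of it.

The first statement is \cite[Theorem~2.1]{KRZ}, with an explicit threshold.
There is no loss of generality in taking $M\ge1$.

\begin{Theorem}\label{thm1}
For every $M\ge1$ there is $\epsilon(M)\ge\exp(-\exp(CM^{12}))$ for which
the following holds. If $(u,p)$ is a suitable weak solution in a
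neighborhood of $\overline{Q_r(x_0,t_0)}$ and
\begin{equation}\label{hyp}
  \frac1{r^2}\int_{Q_r(x_0,t_0)}\bigl(|u|^3+|p|^{3/2}\bigr)\,dx\,dt\le M,
  \qquad
  \frac1{r^2}\int_{Q_r(x_0,t_0)}|u_3|^3\,dx\,dt\le\epsilon(M),
\end{equation}
then $(x_0,t_0)$ is a regular point.
\end{Theorem}

We also obtain the stronger form \cite[Theorem~2.2]{KRZ}. Here the
threshold does not depend on $\epsilon_0$.

\begin{Theorem}\label{thm2}
For $M\ge1$ and $\epsilon_0>0$ there is $\kappa=\kappa(M,\epsilon_0)\in(0,1)$
such that every suitable weak solution in $Q_r(x_0,t_0)$ which obeys
\eqref{hyp} satisfies
\begin{equation*}
  \frac1{(\kappa r)^2}\int_{Q_{\kappa r}(x_0,t_0)}
  \bigl(|u|^3+|p|^{3/2}\bigr)\,dx\,dt\le\epsilon_0 .
\end{equation*}
\end{Theorem}

The only regularity result we quote is the following one; for this form of
it see \cite{Li,LS} or \cite[Lemma~2.2]{ESS}.

\begin{Theorem}[Caffarelli--Kohn--Nirenberg]\label{ckn}
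There are absolute constants $\epsilon_*\in(0,1]$ and $C_*$ such that if
$(u,p)$ is a suitable weak solution in $Q_\rho(x_0,t_0)$ and
$\rho^{-2}\int_{Q_\rho(x_0,t_0)}(|u|^3+|p|^{3/2})\,dx\,dt\le\epsilon_*$,
then $|u|\le C_*/\rho$ almost everywhere in $Q_{\rho/2}(x_0,t_0)$.
\end{Theorem}

By translation and the scaling
$(u,p)\mapsto(ru(rx,r^2t),r^2p(rx,r^2t))$, we may take $(x_0,t_0)=(0,0)$
and $r=1$. Set
\begin{equation*}
  V(\rho)=\frac1{\rho^2}\int_{Q_\rho}|u|^3\,dx\,dt,
  \qquad
  P(\rho)=\frac1{\rho^2}\int_{Q_\rho}|p|^{3/2}\,dx\,dt .
\end{equation*}
\emph{From now on, $(u,p)$ is a suitable weak solution in $Q_1$ with
$V(1)+P(1)\le M$, where $M\ge1$.}

Taking the divergence of \eqref{NSE} gives
$-\Delta p=\partial_i\partial_j(u_iu_j)$. Hence, if $\zeta(x)$ is bounded,
vanishes outside $B_1$, and equals $1$ on a ball $B$, then for almost every
$t$
\begin{equation}\label{split}
  p=q+h,\qquad q=R_iR_j(\zeta u_iu_j),\qquad \Delta h=0\ \text{ in }B,
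\end{equation}
where $R_i$ are the Riesz transforms.

\section{The weighted energy estimate}\label{sec3}

Let $U=(-1/4,1/4)^3\subset B_{1/2}$ and $I=(-1/4,0)$. For $0<\rho\le1$ and
$t\le0$, put
\begin{equation*}
  \Phi_\rho(x_3,t)=\frac1{\sqrt{4\pi(\rho^2-t)}}
  \exp\Bigl(-\frac{x_3^2}{4(\rho^2-t)}\Bigr).
\end{equation*}
This kernel satisfies
\begin{equation}\label{kernel}
  (\partial_t+\Delta)\Phi_\rho=0,\qquad
  \int_\R\Phi_\rho\,dx_3=1,\qquad
  |\partial_3\Phi_\rho|\le\frac{C}{x_3^2+\rho^2}.
\end{equation}
The first lemma does not require $u_3$ to be small.

\begin{Lemma}\label{trace}
The function
$b(t)=\|u(t)\|_{H^1(B_{3/4})}^2+\|p(t)\|_{L^{3/2}(B_1)}$ satisfies
$\int_Ib\,dt\le CM$. For almost every $t\in I$ and all $\rho\in(0,1]$,
\begin{equation*}
  \int_U|u|^2\Phi_\rho\,dx\le Cb(t),
  \qquad
  \int_UH^2\Phi_\rho\,dx\le Cb(t)^2 .
\end{equation*}
\end{Lemma}

\begin{proof}
Use \eqref{LEI} with a fixed cut-off equal to $1$ on $B_{3/4}\times I$. The
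integrand on the right is at most $C(1+|u|^3+|p|^{3/2})$, and the bound on
$\int_Ib\,dt$ follows.

Now fix $t$. H\"older's inequality and the embedding $H^1\subset L^6$ give
$\|u_iu_j\|_{W^{1,3/2}(B_{3/4})}\le Cb$. Apply \eqref{split} with
$\zeta\in C_0^\infty(B_{3/4})$ equal to $1$ on $B_{5/8}$. The Riesz
transforms are bounded on $L^{3/2}$ and commute with derivatives, so
$\|q\|_{W^{1,3/2}(\R^3)}\le Cb$. Since $h$ is harmonic,
$\|h\|_{W^{1,3/2}(B_{1/2})}\le C\|p-q\|_{L^{3/2}(B_{5/8})}\le Cb$. Thus
\begin{equation}\label{head}
  \|H\|_{W^{1,3/2}(U)}\le Cb,
  \qquad\text{and clearly}\qquad
  \|u\|_{W^{1,3/2}(U)}^2\le Cb .
\end{equation}
For $g\in C^1(\overline U)$ and $x\in U$, the fundamental theorem of
calculus gives
\begin{equation*}
  g(x)^2\le2\int_{-1/4}^{1/4}
  \bigl(g^2+|g|\,|\partial_3g|\bigr)(x_1,x_2,z)\,dz .
\end{equation*}
The right side is independent of $x_3$, and $\Phi_\rho$ has unit mass in
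$x_3$. By the embedding $W^{1,3/2}\subset L^3$, we get
\begin{equation*}
  \int_Ug^2\Phi_\rho\,dx
  \le C\|g\|_{L^3(U)}\|g\|_{W^{1,3/2}(U)}
  \le C\|g\|_{W^{1,3/2}(U)}^2 .
\end{equation*}
By density this holds for all $g\in W^{1,3/2}(U)$. Take $g=u_i$ and $g=H$,
and use \eqref{head}.
\end{proof}

Fix $\psi\in C_0^\infty((-1/4,1/4))$ with $0\le\psi\le1$ and $\psi=1$ on
$[-1/8,1/8]$. Let
\begin{equation*}
  \chi(x,t)=\psi(x_1)\psi(x_2)\psi(x_3)\psi(t),\qquad v=\chi u,
\end{equation*}
where $v$ is extended by zero for $x\notin U$. Note that $v=u$ on
$Q_{1/8}$.

\begin{Proposition}\label{energy}
If $0<\rho\le1$ and $\int_{Q_1}|u_3|^3\,dx\,dt\le\rho^6$, then
\begin{equation*}
  \esssup_{t\in I}\int_{\R^3}|v|^2\Phi_\rho\,dx
  +\int_I\!\int_{\R^3}|\nabla v|^2\Phi_\rho\,dx\,dt\le CM^2 .
\end{equation*}
\end{Proposition}

\begin{proof}
Write $\Phi=\Phi_\rho$, and let $\iint$ denote integration over
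$U\times I$. The quantities
\begin{equation*}
  X=\esssup_{t\in I}\int|v|^2\Phi\,dx,
  \qquad
  Y=\iint\chi^2|\nabla u|^2\Phi
\end{equation*}
are finite because $\Phi$ is bounded. Since $(\partial_t+\Delta)\Phi=0$,
the inequality \eqref{LEI} with $\phi=\chi^2\Phi$ yields
\begin{equation*}
  X+Y\le
  C\iint|u|^2\bigl(\Phi+|\partial_3\chi|\,|\partial_3\Phi|\bigr)
  +C\iint|H|\,|v|\,\Phi
  +C\iint|H|\,|u_3|\,|\partial_3\Phi| .
\end{equation*}
On the support of $\partial_3\chi$ we have $|x_3|\ge1/8$, so
$|\partial_3\Phi|\le C$ there. By Lemma~\ref{trace}, the first integral is
therefore at most $C\int_Ib\,dt\le CM$. For the second, the same lemma
gives
\begin{equation*}
  \iint|H|\,|v|\,\Phi
  \le X^{1/2}\int_I\Bigl(\int_UH^2\Phi\,dx\Bigr)^{1/2}dt
  \le CMX^{1/2}.
\end{equation*}
By \eqref{kernel} and the hypothesis on $u_3$, the third is at most
\begin{equation*}
  C\rho^{-2}\|H\|_{L^{3/2}(Q_1)}\|u_3\|_{L^3(Q_1)}\le CM^{2/3}.
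\end{equation*}
Hence $X+Y\le CM+CMX^{1/2}$, and so $X+Y\le CM^2$. Finally,
$|\nabla v|^2\le2\chi^2|\nabla u|^2+C|u|^2$ on $U\times I$, and
$\iint|u|^2\Phi\le CM$.
\end{proof}

\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec4}

We first bound $V(\rho)$, for all $\rho\ge\sigma$, in terms of the
dissipation with the one weight $\Phi_\sigma$.

\begin{Lemma}\label{velocity}
Let $0<\sigma\le\rho\le1/8$ and $0<\delta<1$. If
$\int_{Q_1}|u_3|^3\,dx\,dt\le\sigma^6$, then
\begin{equation*}
  V(\rho)\le CM^3\delta^{1/4}
  +CM^{3/2}\bigl(e^{1/(4\delta)}d(\rho)\bigr)^{3/4},
  \qquad\text{where}\quad
  d(\rho)=\int_{-\rho^2}^{-\delta\rho^2}\!\int_{\R^3}
  |\nabla v|^2\Phi_\sigma\,dx\,dt .
\end{equation*}
\end{Lemma}

\begin{proof}
Let $S=\R^2\times(-\rho,\rho)$. On $S\times(-\rho^2,0)$ we have
$\rho^{-1}\le C\Phi_\rho$. Since $\sigma\le\rho$, Proposition~\ref{energy}
applies with the weight $\Phi_\rho$ and gives
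\begin{equation}\label{slab}
  \esssup_{-\rho^2<t<0}\frac1\rho\int_S|v|^2\,dx
  +\frac1\rho\int_{-\rho^2}^0\!\int_S|\nabla v|^2\,dx\,dt\le CM^2 .
\end{equation}
As $v$ has compact support in $x$, we have
$|v|^2\le2\int_\R|v|\,|\partial_1v|\,dx_1$ almost everywhere. Integrating
over $(-\rho,\rho)^3$, we find
$\|v\|_{L^2(B_\rho)}^2\le4\rho\|v\|_{L^2(S)}\|\nabla v\|_{L^2(S)}$. This
removes the lower order term from the Gagliardo--Nirenberg inequality on
$B_\rho$:
\begin{equation*}
  \int_{B_\rho}|v|^3\,dx
  \le C\|v\|_{L^2(B_\rho)}^{3/2}\|\nabla v\|_{L^2(B_\rho)}^{3/2}
     +C\rho^{-3/2}\|v\|_{L^2(B_\rho)}^3
  \le C\|v\|_{L^2(S)}^{3/2}\|\nabla v\|_{L^2(S)}^{3/2}.
\end{equation*}
Integrate over an interval $J\subset(-\rho^2,0)$. By \eqref{slab} and
H\"older's inequality in time,
\begin{equation}\label{layer}
  \frac1{\rho^2}\int_J\!\int_{B_\rho}|u|^3\,dx\,dt
  \le CM^{3/2}\Bigl(\frac{|J|}{\rho^2}\Bigr)^{1/4}
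  \Bigl(\frac1\rho\int_J\!\int_S|\nabla v|^2\,dx\,dt\Bigr)^{3/4}.
\end{equation}
For $J=(-\delta\rho^2,0)$, the right side is at most $CM^3\delta^{1/4}$ by
\eqref{slab}. For $t$ in $J=(-\rho^2,-\delta\rho^2)$ we have
$\delta\rho^2\le\sigma^2-t\le2\rho^2$. Thus
$\rho^{-1}\le Ce^{1/(4\delta)}\Phi_\sigma$ on $S\times J$, and
\eqref{layer} gives the second term.
\end{proof}

The pressure is handled by a standard decay estimate (cf.~\cite{Li,LS}),
whose proof we recall.

\begin{Lemma}\label{pressure}
There is an absolute constant $\theta\in(0,1/8]$ such that
$P(\theta\rho)\le\frac12P(\rho)+CV(\rho)$ for $0<\rho\le1$.
\end{Lemma}

\begin{proof}
Use \eqref{split} with $\zeta$ the indicator function of $B_\rho$. Then
$\int|q|^{3/2}\,dx\le C\int_{B_\rho}|u|^3\,dx$. For $\theta\le1/8$, the
mean value property gives
$\int_{B_{\theta\rho}}|h|^{3/2}\,dx
\le C\theta^3\int_{B_\rho}|p-q|^{3/2}\,dx$. Integrating in time, we get
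$P(\theta\rho)\le C\theta P(\rho)+C\theta^{-2}V(\rho)$ with $C$ independent
of $\theta$. Fix $\theta$ so that $C\theta\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For $\delta=\delta(M)\in(0,1)$, chosen below, set
\begin{equation*}
  N=\bigl\lceil\delta^{-2}e^{1/(4\delta)}\bigr\rceil,
  \qquad \sigma=\theta^N,
  \qquad \epsilon(M)=\sigma^6 .
\end{equation*}
Write $V_k=V(\theta^k)$, $P_k=P(\theta^k)$, and $d_k=d(\theta^k)$. A time
$t<0$ lies in $(-\theta^{2k},-\delta\theta^{2k})$ exactly when
$|t|<\theta^{2k}<|t|/\delta$. This happens for at most
$1+\log(1/\delta)\le1/\delta$ values of $k$. Proposition~\ref{energy} with
the weight $\Phi_\sigma$ therefore gives
\begin{equation*}
  \frac1N\sum_{k=1}^Ne^{1/(4\delta)}d_k
  \le\frac{e^{1/(4\delta)}}{N\delta}\,CM^2\le CM^2\delta .
\end{equation*}
By Lemma~\ref{velocity} and the concavity of $s\mapsto s^{3/4}$, it follows
that $N^{-1}\sum_{k=1}^NV_k\le CM^3\delta^{1/4}$. Summing the inequalities
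$P_{k+1}\le\frac12P_k+CV_k$ of Lemma~\ref{pressure}, we get
$\sum_{k=1}^NP_k\le2P_1+C\sum_{k=1}^NV_k$. Since $P_1\le\theta^{-2}M$ and
$1/N\le\delta$, we conclude that
\begin{equation*}
  \frac1N\sum_{k=1}^N(V_k+P_k)\le C_1M^3\delta^{1/4}
\end{equation*}
with an absolute constant $C_1\ge1$. Choose
$\delta=(\epsilon_*/(2C_1M^3))^4$. Then
$\epsilon(M)=\theta^{6N}\ge\exp(-\exp(CM^{12}))$, and
\begin{equation}\label{good}
  V(\rho)+P(\rho)\le\frac{\epsilon_*}2
  \qquad\text{for some }\rho\in[\sigma,1/8].
\end{equation}

It remains to pass to a radius which does not depend on the solution. By
\eqref{good} and Theorem~\ref{ckn}, we have $|u|\le C_*/\sigma$ almost
everywhere in $Q_{\sigma/2}$. Hence $V_{N+j}\le C\theta^{3j}$ for $j\ge1$,
and Lemma~\ref{pressure} gives
\begin{equation*}
  2^{j+1}P_{N+j+1}\le2^jP_{N+j}+C(2\theta^3)^j .
\end{equation*}
The last term is summable in $j$, and $P_{N+1}\le C\sigma^{-2}M$. Therefore
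$V_{N+j}+P_{N+j}\le C2^{-j}\sigma^{-2}M$ for all $j\ge1$. Take
$\kappa=\theta^{N+j}$, with $j=j(M,\epsilon_0)$ so large that this bound is
at most $\epsilon_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\epsilon(M)$ be as above and $\rho$ as in \eqref{good}. The solution
is now defined near $\overline{Q_1}$, and the integral of
$|u|^3+|p|^{3/2}$ over $Q_\rho(0,\tau)$ is continuous in $\tau$ near $0$.
By \eqref{good}, Theorem~\ref{ckn} applies on $Q_\rho(0,\tau)$ for some
$\tau\in(0,\rho^2/4)$. Thus $u$ is essentially bounded on
$Q_{\rho/2}(0,\tau)$, which is a neighborhood of the origin.
\end{proof}

\end{document}
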